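\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Path}{\operatorname{Path}}
\newcommand{\E}{\mathbb{E}}
\title{Two Thirds up to an Additive Constant\\ for Multicommodity Flow on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
The integrality gap for weighted unit-demand multicommodity flow on trees is conjectured to be \(2/3\). We prove this up to an additive constant in the capacities. Every fractional solution can be rounded to \(2/3\) of its weight so that all leaf edges and all edges of capacity one are respected, and every other capacity is exceeded by \(O(1)\). If those other capacities are at least \(\mu\), we obtain \(2/3-e^{-\Omega(\mu)}\) with no violation, and we approximate the integer optimum within \(1-\tilde O(\mu^{-1/3})\). We do not prove the exact conjecture, but we show that it is equivalent to improving the error \(e^{-\Omega(\mu)}\) to \(o(2^{-\mu})\).
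\end{abstract}

\section{Introduction and main results}

An instance consists of a tree \(T=(V,E)\) with positive integer capacities \(u_e\) and a finite set \(F\) of requests. Request \(f\) has a weight \(w_f\ge0\) and a nonempty path \(\Path(f)\) in \(T\); paths may repeat. The \emph{load} of \(S\subseteq F\) on an edge is the number of requests of \(S\) that use it, and \(S\) is \emph{feasible} if no load exceeds the capacity. We want a feasible set of maximum weight. Writing \(x(e)=\sum_{f:e\in\Path(f)}x_f\), the natural relaxation is
\begin{equation}\label{eq:lp}
  \max\bigl\{w\cdot x:\ x(e)\le u_e\text{ for all }e\in E,\ x\in[0,1]^F\bigr\}.
\end{equation}
Its \emph{integrality gap} is the infimum of the integer optimum divided by the LP optimum. Three requests joining the pairs of leaves of a unit-capacity star with three leaves show that the gap is at most \(2/3\). This value is conjectured to be exact; see~\cite{Harb}.

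Call an edge \emph{hard} if it is incident to a leaf or has capacity one, and \emph{soft} otherwise. A set is \emph{\(K\)-feasible} if its load is at most \(u_e\) on every hard edge and at most \(u_e+K\) on every soft edge. The star has only hard edges, so \(2/3\) remains an upper bound for every \(K\). We match it in two steps. The first loses an \(\varepsilon\) fraction, but compares with the integer optimum.

\begin{theorem}\label{thm:approx}
For \(0<\varepsilon<1/2\), a randomized algorithm, polynomial in the input size and \(1/\varepsilon\), finds an \(O(\varepsilon^{-2}\log(1/\varepsilon))\)-feasible set whose expected weight is at least \(1-\varepsilon\) times the integer optimum. The set is feasible if every soft capacity is at least \(C\varepsilon^{-3}\log(1/\varepsilon)\), where \(C\) is an absolute constant.
\end{theorem}

The algorithm rounds~\eqref{eq:lp} strengthened by blossom inequalities. For that relaxation, neither exponent can be lowered (Proposition~\ref{prop:lower}). The second step removes \(\varepsilon\) from both the weight and the violation, and gives our main result.

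\begin{theorem}\label{thm:main}
There is an absolute constant \(K\) such that every feasible solution \(x\) of~\eqref{eq:lp} admits a \(K\)-feasible set \(S\) with
\[
  w(S)\ge\frac23\,w\cdot x .
\]
\end{theorem}

Our proof gives \(K=2\cdot10^7\), which we have not optimized. For large soft capacities, the violation can be exchanged for an exponentially small loss. Let \(\gamma_\mu\) be the integrality gap over instances whose soft capacities are all at least the integer \(\mu\).

\begin{theorem}\label{thm:large}
For all sufficiently large \(\mu\), we have \(\gamma_\mu\ge\frac23(1-e^{-\mu/1200})\). Conversely, if the \(2/3\) conjecture is false, there is a constant \(c>0\) such that \(\gamma_\mu\le\frac23-c\,2^{-\mu}\) for every \(\mu\ge1\).
\end{theorem}

The conjecture is Theorem~\ref{thm:main} with \(K=0\), and we fall short of it. In particular, we do not improve the general bound when small soft capacities must be respected exactly. By Theorem~\ref{thm:large}, reaching \(K=0\) even for huge soft capacities is as hard as the whole conjecture.

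\paragraph{Related work.} Garg, Vazirani, and Yannakakis~\cite{GVY} proved that the problem is APX-hard and obtained the ratio \(1/2\) for unit weights. For general weights, Chekuri, Mydlarz, and Shepherd~\cite{CMS} bounded the gap by \(1/4\), and Harb~\cite{Harb} recently raised this to \(2/5\). Cheriyan, Jord\'an, and Ravi~\cite{CJR} obtained \(2/3\) for half-integral \(x\).

The closest result is that of K\"onemann, Parekh, and Pritchard~\cite{KPP}. They retain the whole LP value while exceeding \emph{every} capacity by at most two, and they deduce the ratio \(1-O(1/\mu)\) when \emph{every} capacity is at least \(\mu\). Both statements relax or exclude the unit capacities that cause the factor \(2/3\). We keep these capacities exact. This also changes the rate of convergence, from \(\mu^{-1}\) to roughly \(\mu^{-1/3}\).

Two of our tools adapt known ideas. Merging matchings along short pieces of alternating paths goes back to Arora, Frieze, and Kaplan~\cite{AFK}. Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ11} used such merges to obtain Chernoff bounds. We need a version that holds after conditioning on one edge, so we give a proof. Resolving overloads by the depth of a path is also standard; see~\cite{CVZ14}.

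\subsection*{The idea of the proof}

After cutting the tree at its unit edges, the hard constraints say that the chosen requests form a \(b\)-matching on the leaves. We sample a well-concentrated \(b\)-matching and discard each path that meets too many paths reaching at least as high as it does. A path may have arbitrarily many edges. However, its competitors form nested sets along each of its halves, so the failure probabilities add up as a geometric series. This gives Theorem~\ref{thm:approx}.

To reach exactly \(2/3\), we would like to sample slightly more than \(\frac23x\) and let the surplus pay for the discarded paths. The only obstruction is a triple of leaves that nearly copies the star example. If such a triple is at distance \(\rho\) from that example, we can afford to discard its path only with probability about \(\rho\). On the other hand, reserving a whole unit of capacity for it wastes only \(O(\rho)\). We group the triples with \(\rho\approx2^{-j}\). An edge that meets \(O(j)\) of them can reserve a unit for each, and on an edge that meets more, concentration is strong enough. The total waste is \(\sum_jO(j2^{-j})=O(1)\).

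\section{Reduction to a matching problem}
\label{sec:reduction}

Let \(G\) be a loopless multigraph with positive integers \(b_v\) on its vertices. A \emph{\(b\)-matching} is a set of edges with degree at most \(b_v\) at each \(v\). Let \(P(G)\) be the convex hull of the \(b\)-matchings. For a vertex set \(U\), let \(G[U]\) denote the edges inside \(U\) and \(\partial U\) the edges leaving it.

\begin{theorem}[Edmonds; see {\cite[Chapter~33]{Schrijver}}]\label{thm:edmonds}
A vector \(y\) lies in \(P(G)\) if and only if \(0\le y\le1\), \(y(\partial v)\le b_v\) for every \(v\), and the blossom inequality
\[
  y(G[U])+y(D)\le\frac{b(U)+|D|-1}{2}
\]
holds whenever \(D\subseteq\partial U\) and \(b(U)+|D|\) is odd. One can optimize over \(P(G)\) in polynomial time.
\end{theorem}

By the ellipsoid method~\cite{GLS}, one can also separate over \(P(G)\) and decompose its points into \(b\)-matchings in polynomial time.

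\paragraph{Cutting the tree into pieces.} If \(T\) is a single edge, subdivide it. Whenever a request ends at a vertex that is not a leaf, extend it to a new private leaf by an edge of capacity one. This preserves the fractional solutions, the integer solutions, and the soft edges. Next, replace each capacity-one edge \(vw\) between two non-leaves by two pendant edges \(vv'\) and \(w'w\) of capacity one. Call the resulting trees \emph{pieces}.

Each soft edge lies in one piece, and the hard edges become the leaf edges of the pieces. A request that meets a piece joins two distinct leaves of it. The \emph{request graph} \(G\) of the piece has these leaves as vertices and these requests as edges, and \(b_v\) is the capacity of the edge at \(v\). Thus a set respects the hard edges exactly when it induces a \(b\)-matching in every piece.

\begin{lemma}\label{lem:glue}
Let \(z\in[0,1]^F\). Suppose each piece has a random \(b\)-matching that contains each request \(f\) of the piece with probability at least \(z_f\). Then there is a random \(S\subseteq F\) with \(\Pr[f\in S]=z_f\) whose restriction to each piece is contained in a possible outcome for that piece. If the distributions are listed explicitly, \(S\) can be sampled in polynomial time.
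\end{lemma}

\begin{proof}
In each piece, remove \(f\) from outcomes until its probability is exactly \(z_f\). This requires splitting at most one outcome per request. Now consider a cut edge \(e\). In either adjacent piece, at most one chosen request uses \(e\). Its identity, or the value ``none'', has the same distribution in both pieces.

The pieces form a tree. Sample one piece and move outward, sampling each new piece conditioned on agreeing with its predecessor at their cut edge. By induction, every piece has its prescribed distribution. The pieces met by a request are consecutive, so they all agree on whether it is chosen.
\end{proof}

\section{The pruning argument}
\label{sec:pruning}

Let \(R\) be a random subset of a finite set \(I\), and let \(p\in\mathbb R_{\ge0}^I\). We call \(R\) \emph{\((\varepsilon,\lambda)\)-concentrated around \(p\)} if
\begin{equation}\label{eq:conc}
  \E\bigl[e^{\lambda a(R)}\bigm| i\in R\bigr]\le2e^{\lambda(1+\varepsilon)\,a\cdot p}
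\end{equation}
for every \(a\in[0,3]^I\) and every \(i\) with \(\Pr[i\in R]>0\). Here \(a(R)=\sum_{j\in R}a_j\). The conditioning matters: without it, a rarely chosen request might appear only in overloaded outcomes. The next lemma is proved in Appendix~\ref{sec:merging}.

\begin{lemma}\label{lem:merge}
Let \(y\in P(G)\) and \(0<\varepsilon\le1\). One can sample, in polynomial time, a \(b\)-matching \(M\) that is \((\varepsilon,\varepsilon^2/200)\)-concentrated around \(y\) and satisfies \((1-\varepsilon)y_f\le\Pr[f\in M]\le y_f\) for every \(f\).
\end{lemma}

We now turn concentration into a load bound that holds on all edges in every outcome. For use in Section~\ref{sec:exact}, we allow an item to consist of several paths.

\begin{lemma}\label{lem:prune}
Let each item \(i\in I\) consist of at most three paths in a tree. Give each of these paths mass \(p_i\), and let \(p(e)\) be the total mass using \(e\). Suppose \(R\) is \((\varepsilon,\lambda)\)-concentrated around \(p\), where \(0<\varepsilon\le1\) and \(\lambda>0\). For \(0<\delta<1\), put
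\[
  \kappa=\Bigl\lceil\frac1\lambda\ln\frac{200}{\varepsilon\delta}\Bigr\rceil .
\]
One can compute \(R'\subseteq R\) in polynomial time so that \(\Pr[i\in R']\ge(1-\delta)\Pr[i\in R]\) for every \(i\), and the paths of \(R'\) always have load at most \((1+2\varepsilon)p(e)+\kappa\) on every edge \(e\).
\end{lemma}

\begin{proof}
Root the tree. The \emph{apex} of a path is its vertex nearest the root; it divides the path into at most two \emph{halves}. For a path \(P\) and an edge \(e\in P\), let \(H(P,e)\) consist of all paths that use \(e\) and whose apex is no deeper than that of \(P\). Let \(m(P,e)\) be their total mass, and let \(N(P,e)\) count those belonging to items of \(R\). Call \(P\) \emph{overloaded at \(e\)} if
\[
  N(P,e)>(1+2\varepsilon)m(P,e)+\kappa .
\]
Obtain \(R'\) by simultaneously deleting every item that has an overloaded path.

\paragraph{The load bound.} Among the surviving paths that use \(e\), choose one, \(P\), with the deepest apex. All these paths belong to \(H(P,e)\). Since \(P\) is not overloaded at \(e\) and \(m(P,e)\le p(e)\), the bound follows.

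\paragraph{The deletion probability.} Condition on \(i\in R\), and fix a half of a path \(P\) of \(i\). If \(e\) lies on this half, every path in \(H(P,e)\) contains all edges between \(e\) and the apex of \(P\). Hence \(H(P,e)\) only grows as \(e\) moves toward the apex.

Group the edges of the half by the integer \(t=\lfloor\lambda m(P,e)\rfloor\), and let \(e_t\) be the highest edge of a nonempty group \(t\). An overload anywhere in that group implies \(\lambda N(P,e_t)>(1+2\varepsilon)t+\lambda\kappa\). Let \(a_j\) count the paths of item \(j\) in \(H(P,e_t)\). Then \(a(R)=N(P,e_t)\) and \(\lambda\,a\cdot p<t+1\). By~\eqref{eq:conc} and Markov's inequality, an overload in group \(t\) has probability at most
\[
  2e^{(1+\varepsilon)(t+1)-(1+2\varepsilon)t-\lambda\kappa}\le2e^{2-\lambda\kappa}e^{-\varepsilon t}.
\]
We have \(\sum_{t\ge0}e^{-\varepsilon t}\le2/\varepsilon\), and \(i\) has at most six halves. So \(i\) is deleted with conditional probability at most \(24e^{2-\lambda\kappa}/\varepsilon\le\delta\).
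\end{proof}

\section{The algorithm}
\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
It suffices to obtain the ratio \(1-6\varepsilon\) for \(\varepsilon<1/12\). Add to~\eqref{eq:lp} the constraint that the restriction to each piece lies in \(P(G)\). Every feasible set satisfies these constraints. Compute an optimal solution \(y\) of this \emph{blossom LP}.

In each piece, apply Lemma~\ref{lem:merge} to \((1-3\varepsilon)y\). Then apply Lemma~\ref{lem:prune} with the requests as items and \(\delta=\varepsilon\). Request \(f\) survives with probability at least \((1-5\varepsilon)y_f\). With \(\kappa=\lceil200\varepsilon^{-2}\ln(200\varepsilon^{-2})\rceil\), the load on a soft edge is at most
\[
  (1+2\varepsilon)(1-3\varepsilon)u_e+\kappa\le(1-\varepsilon)u_e+\kappa .
\]
This is at most \(u_e+\kappa\), and it is at most \(u_e\) when \(u_e\ge\kappa/\varepsilon\).

To join the pieces efficiently, draw \(n=\lceil(|V||F|/\varepsilon)^2\rceil\) independent outcomes in each piece and use the uniform distribution on them. Let \(z_f\) be the smallest frequency of \(f\) among the pieces it meets, and apply Lemma~\ref{lem:glue}. A frequency has expected absolute error at most \(1/\sqrt n\), and there are at most \(|V|\) pieces. Therefore \(\E z_f\ge(1-5\varepsilon)y_f-\varepsilon/|F|\). Each single request is feasible, so \(w_f\le w\cdot y\). The expected weight is thus at least \((1-6\varepsilon)\,w\cdot y\).
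\end{proof}

\section{Saving the last \texorpdfstring{\(\varepsilon\)}{epsilon}}
\label{sec:exact}

Fix a feasible solution \(x\) of~\eqref{eq:lp} and one piece, and put \(y=\frac23x\). By Lemma~\ref{lem:glue}, Theorem~\ref{thm:main} follows once we construct a random \(K\)-feasible set in this piece that contains each \(f\) with probability at least \(y_f\).

Call a vertex \(v\) of the request graph a \emph{unit vertex} if \(b_v=1\). Merge parallel requests between two unit vertices into one request, adding their values. If the merged request is chosen, we later replace it by one of the originals, selected in proportion to its value. After merging, we still have \(y_f\le2/3\) and \(y(\partial v)\le2b_v/3\).

\paragraph{Critical triples.} Let \(Q=\{a,c,d\}\) consist of three unit vertices. Its \emph{sides} are the requests \(ac,ad,cd\), where a missing side has value zero. Let \(\eta_a\) be the total \(y\)-value of the requests from \(a\) to vertices outside \(Q\), and define \(\eta_c,\eta_d\) likewise. Put
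\[
  \rho_Q=1-y_{ac}-y_{ad}-y_{cd},\qquad \eta_Q=\eta_a+\eta_c+\eta_d .
\]
The degree bound at \(a\) is \(y_{ac}+y_{ad}+\eta_a\le2/3\). The sum of the three degree bounds, and this bound alone, give respectively
\begin{equation}\label{eq:triple}
  0\le\eta_Q\le2\rho_Q,\qquad y_{cd}-\eta_a\ge\tfrac13-\rho_Q .
\end{equation}
Call \(Q\) \emph{critical} if \(\rho_Q\le1/30\). Each side of a critical triple has value at least \(3/10\). A unit vertex cannot meet three such sides, so the critical triples are disjoint.

Delete the sides of each critical triple and contract the triple to a unit vertex. Let \(G^\circ\) be the resulting graph, and let \(y^\circ\) be the restriction of \(y\) to its edges.

\begin{lemma}\label{lem:room}
The vector \(\frac{31}{30}y^\circ\) lies in \(P(G^\circ)\).
\end{lemma}

\begin{proof}
We check Theorem~\ref{thm:edmonds}. A contracted vertex has \(y^\circ\)-degree at most \(1/15\), so the bounds on edges and degrees hold. Consider a blossom inequality with \(t=b(U)+|D|\) odd, and let \(L\) be its left side at \(y^\circ\). Then
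\[
  2L\le\sum_{v\in U}y^\circ(\partial v)+y^\circ(D)\le\tfrac23t .
\]
For \(t\ge5\), this gives \(\frac{31}{30}L\le(t-1)/2\). For \(t=1\), we have \(L=0\).

Let \(t=3\); we need \(L\le30/31\). If \(|U|\le2\), then either at most one edge is counted in \(L\), or all counted edges meet a common unit vertex. In both cases \(L\le2/3\). If \(|U|=3\), then \(D=\emptyset\) and \(U\) consists of unit vertices. If one of them is contracted, \(L\le2/3+1/15\). Otherwise \(U\) is a triple that is not critical, and \(L<29/30\).
\end{proof}

For a soft edge \(e\), let \(\mathcal Q(e)\) be the set of critical triples with leaves on both sides of \(e\). Exactly two sides of each such triple use \(e\), and no side of another critical triple does. By~\eqref{eq:triple},
\begin{equation}\label{eq:budget}
  u_e\ge x(e)\ge\tfrac32y^\circ(e)+\sum_{Q\in\mathcal Q(e)}(1-3\rho_Q).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
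We combine two independent random choices.

\paragraph{Choosing the requests of \(G^\circ\).} Make an item from each edge \(f\) of \(G^\circ\). It contains the path of \(f\). For each endpoint \(a\) of \(f\) in a critical triple \(\{a,c,d\}\), it also contains the opposite side \(cd\). Apply Lemma~\ref{lem:merge} to \(\frac{31}{30}y^\circ\), and then Lemma~\ref{lem:prune} to these items, with \(\varepsilon=\delta=1/64\). Let \(B\) be the surviving set. Since \(\frac{31}{30}(\frac{63}{64})^2>1\),
\begin{equation}\label{eq:marg}
  y_f\le\Pr[f\in B]\le\tfrac{31}{30}y_f .
\end{equation}
The items containing a side of \(Q\) have total \(y\)-value \(\eta_Q\le2\rho_Q\). Since \(\frac{31}{30}(1+2\varepsilon)<1.1\), the load of the items of \(B\) on \(e\) is at most
\begin{equation}\label{eq:bulk}
  1.1\,y^\circ(e)+2.2\sum_{Q\in\mathcal Q(e)}\rho_Q+K_1,
\end{equation}
where \(K_1=\lceil200\cdot64^2\ln(200\cdot64^2)\rceil<1.2\cdot10^7\).

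\paragraph{Choosing a side of each triple.} Independently, each critical triple \(Q=\{a,c,d\}\) \emph{proposes} one side. It proposes \(cd\) with probability
\[
  q_{cd}=\frac{y_{cd}-\eta_a}{1-\rho_Q-\eta_Q},
\]
and symmetrically for the other sides. These probabilities sum to one, and by~\eqref{eq:triple} each is at least \(0.3\). Hence the proposal of \(Q\in\mathcal Q(e)\) uses \(e\) with probability at most \(0.7\).

The proposals of any family of triples are \((1/20,1/60)\)-concentrated around \(q\). Indeed, conditioning on one proposal affects one triple, which contributes a factor of at most \(e^{1/20}<2\) to~\eqref{eq:conc}. For the others, use independence and \(e^s\le1+1.05s\) for \(0\le s\le1/20\). Thus Lemma~\ref{lem:prune} prunes the family with deletion probability at most \(\delta\). If \(n\) of its triples lie in \(\mathcal Q(e)\), the surviving proposals have load on \(e\) at most
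\begin{equation}\label{eq:family}
  \min\bigl\{n,\ 0.77n+\lceil60\ln(4000/\delta)\rceil\bigr\}.
\end{equation}

For \(j\ge4\), let \emph{class \(j\)} consist of the critical triples with \(2^{-j-1}<\rho_Q\le2^{-j}\). Prune each class separately, with \(\delta=2^{-j-2}\). Do not prune the triples with \(\rho_Q=0\). In all cases, a proposal of \(Q\) is deleted with conditional probability at most \(\rho_Q/2\).

\paragraph{Combining the choices.} Call a critical triple \emph{touched} if an edge of \(B\) meets its contracted vertex. Let \(S\) contain all requests in the items of \(B\), together with the surviving proposals of the untouched triples. A touched triple meets exactly one edge of \(B\), and \(S\) contains only the side opposite that edge. An untouched triple contributes at most one side. So \(S\) is a \(b\)-matching.

By~\eqref{eq:marg}, the edges of \(G^\circ\) are chosen often enough. Consider a side \(cd\) of \(Q=\{a,c,d\}\). The triple is touched at \(a\) with probability at least \(\eta_a\), and it is untouched with probability at least
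\begin{equation}\label{eq:untouched}
  1-\tfrac{31}{30}\eta_Q\ge1-\eta_Q-\tfrac1{15}\rho_Q .
\end{equation}
By independence,
\[
  \Pr[cd\in S]\ge\eta_a+\bigl(1-\eta_Q-\tfrac1{15}\rho_Q\bigr)\bigl(1-\tfrac12\rho_Q\bigr)q_{cd}
  \ge\eta_a+(1-\eta_Q-\rho_Q)q_{cd}=y_{cd}.
\]

\paragraph{Why the violation is bounded.} Fix a soft edge \(e\). Suppose \(n\) triples of class \(j\) lie in \(\mathcal Q(e)\), and let \(\Sigma\) be the sum of \(1-6\rho_Q\) over them. If \(n\ge2000(j+10)\), then~\eqref{eq:family} is at most
\[
  0.77n+60(j+10)\le0.8n\le\Sigma .
\]
Otherwise it is at most \(n\le\Sigma+12000(j+10)2^{-j}\). A triple with \(\rho_Q=0\) contributes at most \(1=1-6\rho_Q\). Since \(\sum_{j\ge4}(j+10)2^{-j}=15/8\), all surviving proposals together have load at most
\[
  \sum_{Q\in\mathcal Q(e)}(1-6\rho_Q)+22500 .
\]
Adding~\eqref{eq:bulk} and comparing with~\eqref{eq:budget}, the load of \(S\) on \(e\) is at most \(x(e)+K_1+22500\le u_e+2\cdot10^7\).
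\end{proof}

The construction in each piece takes polynomial time. Starting from an optimal \(x\) and joining the pieces as in Section~\ref{sec:algorithm} gives expected ratio \(2/3-\varepsilon\), with the same \(K\), in time polynomial in the input size and \(1/\varepsilon\).

\section{Large capacities without violation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let \(\mu\ge2\cdot10^9\). Repeat the preceding construction, but prune all critical triples as one family, with \(\delta=e^{-\mu/1200}\). By~\eqref{eq:marg} and~\eqref{eq:untouched}, each request is chosen with probability at least \((1-\delta)y_f\). For a soft edge \(e\), put \(n=|\mathcal Q(e)|\). By~\eqref{eq:budget}, \(u_e\ge1.5y^\circ(e)+0.9n\). By~\eqref{eq:bulk} and~\eqref{eq:family}, the load on \(e\) is at most
\[
  1.1\,y^\circ(e)+\bigl(\tfrac{2.2}{30}+0.77\bigr)n+\tfrac{\mu}{20}+K_1+500
  \le0.94u_e+0.06\mu\le u_e .
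\]
Lemma~\ref{lem:glue} now gives the first assertion.

For the converse, fix an instance with integer optimum \(A\) and LP optimum \(W\) such that \(\Delta=\frac23W-A>0\). Replace each soft edge \(e\) by a path of \(2^\mu\) edges, each of capacity \(u_e+\mu\). The \emph{dyadic intervals} of this path are the path itself, its two halves, their halves, and so on, down to length two. For each dyadic interval, attach three new leaves by edges of capacity one: one at each end and one at the midpoint. Join each pair of these leaves by a request of weight \(M=w(F)\). Let \(N\le|E|2^\mu\) be the number of new triples.

All soft capacities are now at least \(\mu\). Giving value \(1/2\) to each new request adds exactly \(\mu\) to each subdivided edge. The new LP optimum is therefore at least \(W+\frac32NM\).

A feasible set contains at most one request from each new triple. If it misses a triple, its weight is at most \(NM\). Suppose it misses none, and consider the path replacing \(e\). The request chosen for a dyadic interval covers at least one half of that interval. Start with the whole path and repeatedly pass to a covered half. After \(\mu\) steps we reach an edge used by \(\mu\) new requests. Hence at most \(u_e\) of the chosen original requests use \(e\). These requests are therefore feasible in the original instance, and the total weight is at most \(A+NM\). It follows that
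\[
  \gamma_\mu\le\frac{A+NM}{W+\frac32NM}=\frac23-\frac{\Delta}{W+\frac32NM}
  \le\frac23-\frac{\Delta}{W+\frac32|E|M}\,2^{-\mu}.\qedhere
\]
\end{proof}

\appendix
\section{Merging lemma}
\label{sec:merging}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let \(G\) have \(m\ge1\) edges, and let \(h\) be the least integer with \(2^h\ge3m\). Draw \(2^h\) independent \(b\)-matchings, each with mean \(y\); they form \emph{level \(h\)}. Treat each occurrence of an edge as a separate \emph{token}. For \(r=h,\ldots,1\), pair up the matchings of level \(r\) and merge each pair independently, obtaining level \(r-1\). The output \(M\) is the matching at level zero. Round \(r\) uses the parameter \(k_r=\lceil4(3/2)^r/\varepsilon\rceil\).

\paragraph{Merging two matchings.} Build a conflict graph on the tokens of the two matchings. If an edge occurs in both, join its two tokens and set them aside. At each vertex \(v\) of \(G\), pair the remaining tokens of the first matching with those of the second until one side runs out, and join each pair. The conflict graph is bipartite and has maximum degree two. An independent set in it repeats no edge, and its degree at \(v\) is at most the larger of the two original degrees. So it is a \(b\)-matching.

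In each component with \(n>k_r\) tokens, number the tokens modulo \(n\) along the path or cycle. Choose \(s\) uniformly, and delete the \(\lceil n/k_r\rceil\) tokens \(s,s+k_r,s+2k_r,\ldots\). The remaining components have at most \(k_r\) tokens, and each token was deleted with probability at most \(2/k_r\). By further independent deletions, make this probability exactly \(2/k_r\) for every token. Finally, toss a fair coin for each remaining component to decide which matching's tokens it keeps.

Whatever happened earlier, a token survives round \(r\) with probability exactly \(\frac12(1-2/k_r)\). Hence \(\Pr[f\in M]=y_f\prod_r(1-2/k_r)\). Since \(\sum_r2/k_r\le\varepsilon\), this lies between \((1-\varepsilon)y_f\) and \(y_f\).

\paragraph{Conditioning on an edge.} The event \(f\in M\) is a disjoint union of events of the form ``the \(i\)th initial matching contains \(f\), and that token survives every round''. It suffices to prove~\eqref{eq:conc} conditioned on one such event, and all expectations below are conditioned on it. The probability that a present token survives the remaining rounds does not depend on the current state. Therefore the initial matchings stay independent, and only the \(i\)th changes its distribution. For the same reason, given the past and the deletions of a round, the conditioning fixes one coin and leaves the others fair and independent.

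\paragraph{The exponential moment.} Fix coefficients \(a_g\in[0,3]\) for the edges \(g\). Let \(Z_r\) be the average of \(a(M')\) over the matchings \(M'\) of level \(r\), so that \(Z_0=a(M)\). Put \(c_r=3k_r2^{-r}\). Then \(c_r\le15(3/4)^r/\varepsilon\), and \(\sum_rc_r\le45/\varepsilon\).

Fix the deletions of round \(r\). For a remaining component, let \(\alpha\) and \(\beta\) be \(2^{-r}\) times the \(a\)-values of its two sides. It contributes \(\alpha+\beta\pm(\alpha-\beta)\) to \(Z_{r-1}\). The numbers \(\alpha+\beta\) sum to at most \(Z_r\). Moreover, \(|\alpha-\beta|\le c_r\), and so \((\alpha-\beta)^2\le c_r(\alpha+\beta)\). Using \(\cosh s\le e^{s^2/2}\) for the fair coins, we obtain, for \(t\ge0\),
\[
  \E\bigl[e^{tZ_{r-1}}\bigm|\text{levels }h,\ldots,r\bigr]\le\exp\bigl(tc_r+t(1+tc_r/2)Z_r\bigr).
\]
Set \(t_0=\lambda=\varepsilon^2/200\) and \(t_r=t_{r-1}(1+t_{r-1}c_r/2)\). By induction,
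\[
  t_r\le\lambda e^{\lambda(c_1+\cdots+c_r)}\le\lambda e^{0.225\varepsilon}\le\lambda(1+\varepsilon/3)\le2\lambda .
\]
Iterating gives \(\E e^{\lambda Z_0}\le e^{90\lambda/\varepsilon}\,\E e^{t_hZ_h}\).

Finally, \(Z_h\) is a sum of \(2^h\) independent variables in \([0,1]\), all but one of which have mean \(2^{-h}a\cdot y\). The inequality \(e^s\le1+s+s^2\) on \([0,1]\) gives \(\E e^{t_hZ_h}\le\exp(t_h+t_h(1+t_h)\,a\cdot y)\). Since \(90\lambda/\varepsilon+2\lambda<\ln2\) and \(t_h(1+t_h)\le\lambda(1+\varepsilon)\), we obtain~\eqref{eq:conc}.
\end{proof}

\section{Tightness of the exponents}

\begin{proposition}\label{prop:lower}
For every integer \(k\ge2\), there is an instance with all soft capacities equal to \(k^3\) in which every \((k^2/20)\)-feasible set has weight at most \(1-1/(60k)\) times the optimum of the blossom LP.
\end{proposition}

\begin{proof}
Let \(D=k^2\), and take a path of \(2^D\) edges, each of capacity \(kD\). Its dyadic intervals have depths \(i=0,\ldots,D-1\). For each interval and each \(j\in\mathbb Z_k\), attach leaves \(\ell_j,\ell_j'\) at the left end, \(m_j,m_j'\) at the midpoint, and \(r_j,r_j'\) at the right end, all by edges of capacity one. Join these \(6k\) leaves by requests of weight \(2^{-i}\) forming the cycle
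\[
  \ldots,\ m_j,\ \ell_j,\ \ell_j',\ m_j',\ r_j,\ r_j',\ m_{j+1},\ \ldots
\]
One perfect matching of the cycle puts load \(2k\) on the left half of the interval and none on the right. The other does the reverse. Hence \(x\equiv1/2\) is feasible for the blossom LP, and its value is \(3kD\).

Let \(S\) be \((D/20)\)-feasible, and choose a uniformly random edge of the path. Consider the interval of depth \(i\) containing it. Let \(s_i\) count the leaves of its cycle left uncovered by \(S\), and put \(\sigma=\sum_is_i\). Then \(w(S)=3kD-\frac12\E\sigma\), so it suffices to show \(\E\sigma\ge D/10\).

Let \(L_i\) and \(R_i\) count the chosen requests of this cycle on the left and right halves. Their sum is the number of covered midpoint leaves, which is at least \(2k-s_i\). The cycle contributes \((L_i+R_i)/2+\xi_i\) to the load of the random edge, where \(\xi_i=\pm(L_i-R_i)/2\) has a fair sign given the interval. We have \(|\xi_i|\le k\), with equality when \(s_i=0\). Put \(X=\sum_i\xi_i\). The load bound gives \(X\le\sigma/2+D/20\). Since \(\E X=0\),
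\[
  \E|X|=2\,\E\max\{X,0\}\le\E\sigma+D/10 .
\]

Suppose \(\E\sigma<D/10\). Then \(\E|X|<D/5\), while \(\E X^2=\sum_i\E\xi_i^2\ge0.9k^2D\). Adding \(\xi_i\) to the partial sum raises its fourth moment by at most \((6i+1)k^4\), so \(\E X^4\le3k^4D^2\). H\"older's inequality gives
\[
  \E|X|\ge\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\ge0.4\,k\sqrt D=0.4D,
\]
a contradiction.
\end{proof}

\end{document}
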